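\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{\large\textbf{CHARACTERISTIC SETS OF MATROIDS\\ OVER A FIXED FINITE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Tutte and Whittle, binary matroids have two possible
characteristic sets and ternary matroids have three. We show that the matroids
representable over $\FF_q$ have infinitely many, for $q=7$ and for every prime
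power $q\geq 9$. This holds even for real-representable matroids of branch-width
at most~$5$, and it leaves only $q=4,5,8$ undecided.

For all sufficiently large $q$, we show that representability over both $\FF_q$
and $\QQ$ implies representability in no further characteristic. We also show
that the characterizations of regular and dyadic matroids by their
subdeterminants have no analogue for $q=7$ or $q\geq 9$.
\end{abstract}

\section{Introduction}

A finite family of vectors over a field defines a matroid, which records its
linearly independent subfamilies. The linear characteristic set $\chi_L(M)$ of a
matroid $M$ consists of the characteristics of the fields over which $M$ arises
in this way. This set is cofinite if it contains $0$ and finite if it does
not~\cite{Rado,Vamos}, and there is no other restriction on it, by work of Kahn
and Reid~\cite{Kahn,BK}. Cartwright and Varghese determined how $\chi_L(M)$ can
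be combined with a finite or cofinite algebraic characteristic set~\cite{CV}, and
Chen, Li, and Wang have classified characteristic sets over skew
fields~\cite{CLW}.

These constructions encode equations using auxiliary points in general position,
so they need larger and larger fields. If $M$ has to be representable over a
fixed finite field~$\FF_q$, the known answers look very different. Write $\PP$
for the set of primes. Tutte proved that the characteristic set of a binary
matroid is $\{2\}$ or $\PP\cup\{0\}$~\cite{Tutte}. It follows from Whittle's
classification that the characteristic set of a ternary matroid is $\{3\}$,
$\PP\cup\{0\}$, or $(\PP\cup\{0\})\setminus\{2\}$~\cite{Whittle97}.

The problem of extending these theorems to larger fields, for which
see~\cite{Whittle05}, has been a main motivation for the theory of partial
fields~\cite{SW}. Results of the same kind are known for particular pairs of
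fields, such as Vertigan's theorem for $\FF_4$ and~$\FF_5$, whose published proof
is due to Pendavingh and van Zwam~\cite{PvZ}. Subject to hypotheses from matroid
structure theory, Grace described the highly connected quaternary matroids which
are representable in all characteristics~\cite{Grace}. The first question for a
general $q$ is whether the list of characteristic sets is still finite. We answer
it for all but three fields:

\begin{thm}\label{thm:infinite}
Let $q$ be a prime power with $q=7$ or $q\geq 9$. Then infinitely many sets occur
as $\chi_L(M)$ for an $\FF_q$-representable matroid $M$. More precisely, there is
a sequence of matroids $M_n$ of branch-width at most $5$, each a minor of the
next and each representable over $\FF_q$ and over $\RR$, such that infinitely
many primes lie outside $\bigcap_n\chi_L(M_n)$.
\end{thm}

\noindent We do not know whether the list is finite for $q=4$, $5$, or $8$.

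For $q=7$, the primes in the intersection are exactly the odd primes modulo which
$2$ has odd order, and they have density $7/24$. For large $q$, we can make the
intersection as small as it could possibly be:

\begin{thm}\label{thm:all}
There is a constant $q_0$ with the following property. Let $q\geq q_0$ be a power
of a prime $p$, and let $n\geq 2$ be an integer. Then some matroid $M$ of
branch-width at most $5$ is representable over $\FF_q$ and over $\QQ$, while
$\chi_L(M)$ contains no prime $\ell\leq n$ other than~$p$.
\end{thm}

\noindent Being representable over $\QQ$, these matroids have algebraic and
Frobenius flock representations in every positive characteristic
(see~\cite{CV}), so the obstruction is specific to linear representations.

The theorems of Tutte and Whittle are often stated in two other forms. First,
asking for representability over a second field cuts out only two classes of
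binary matroids, and only six classes of ternary matroids. Second, a binary or
ternary matroid which is representable over $\RR$ has a real matrix whose
non-zero subdeterminants lie in $\{\pm1\}$ or in $\{\pm2^k : k\in\ZZ\}$,
respectively. Neither form survives:

\begin{thm}\label{thm:classes}
Let $q$ be a prime power with $q=7$ or $q\geq9$. For a field $K$, let
$\mathcal M(q,K)$ be the class of matroids representable over both $\FF_q$
and~$K$.
\begin{enumerate}
\item As $K$ ranges over the finite fields, $\mathcal M(q,K)$ ranges over
infinitely many classes.
\item There is no finitely generated subgroup $\Gamma\subset\CC^\times$ such that
every member of $\mathcal M(q,\RR)$ is represented by a complex matrix whose
non-zero subdeterminants lie in~$\Gamma$.
\end{enumerate}
\end{thm}

\noindent To our recollection, an unpublished result like (1) for $q=4$ is due to
Vertigan. Statement (1) alone does not give infinitely many characteristic sets,
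because fields of the same characteristic can give different classes.

The nested sets in Theorem~\ref{thm:infinite} are not an accident of the
construction. The $\FF_q$-representable matroids of branch-width at most $k$ are
well-quasi-ordered by minors~\cite{GGW02}, and taking a minor can only enlarge
the characteristic set. Hence any infinite collection of their characteristic
sets contains an infinite descending chain, and in particular only finitely many
of these sets are finite. Well-quasi-ordering without the bound on branch-width
has been announced in~\cite{GGW14}. So one cannot expect to exclude primes one at
a time, as is done when the field is allowed to grow.

Instead, we need a supply of determinants which are divisible by more and more
primes, but never vanish in~$\FF_q$. The way to keep them from vanishing is to
confine a quantity to a coset of a proper subgroup of $\FF_q^\times$ or of
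$(\FF_q,+)$. This idea comes from the free swirls and spikes of Oxley, Vertigan,
and Whittle~\cite{OVW}; see also~\cite{GGW10}. In those matroids, the coset is a
free parameter, and choosing it generically gives a representation in every
characteristic. Our new ingredient is a way to fix the coset. We use a ladder
with doubled rungs. A single path along the ladder can wind around it many times,
and this produces the determinants. Two disjoint paths, on the other hand, must
follow the two rails. We can therefore make the union of the rails dependent
without affecting the winding paths, and this one dependency pins down the
parameter.

Section~\ref{sec:line} gives a version of the von Staudt construction which needs
no points in general position, and so works over small fields.
Section~\ref{sec:ladders} constructs the ladder matroids, in a multiplicative and
an additive form. We apply them to prove Theorems~\ref{thm:infinite}
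and~\ref{thm:classes} in Section~\ref{sec:infinite}, and Theorem~\ref{thm:all} in
Section~\ref{sec:all}. Our terminology for matroids is that of~\cite{Oxley}.

\section{Equations on a line}\label{sec:line}

In this section, we encode equations by von Staudt's complete quadrangles. We put
each quadrangle in its own plane, so that the construction is an iterated
generalized parallel connection in the sense of~\cite{Brylawski}. The systems of
equations are essentially those used in~\cite{EH,CV}.

\begin{defn}
A \emph{system} $\Phi$ is a finite set of variables, two of which are named $0$
and~$1$, together with finitely many equations between variables, each of the
form
\[
\gamma=\alpha+\beta\quad(\alpha,\beta\neq0)
\qquad\mbox{or}\qquad
\gamma=\alpha\beta\quad(\alpha,\beta\notin\{0,1\}).
\]
A \emph{solution} in a field $K$ assigns distinct elements of $K$ to the
variables, so that $0$ and $1$ have their usual values and the equations hold.
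\end{defn}

When a solution is understood, we use the same letter for a variable and its
value, and we write $S\subset K$ for the set of all the values. A
\emph{configuration} over the solution is a finite labeled family of vectors in a
$K$-vector space which includes the vectors
\[
w_\infty=t\qquad\mbox{and}\qquad w_s=e+st\quad(s\in S),
\]
for two linearly independent vectors $e$ and $t$. We call these the \emph{port}
vectors. They are labeled by $\infty$ and the variables of $\Phi$, and their span
is denoted by~$\Lambda$.

\begin{lem}\label{lem:line}
Let $N$ be the matroid of a configuration over a solution of $\Phi$ in $K$. There
is a matroid $N^\Phi$, which has $N$ as a restriction and depends only on $\Phi$
and the labeled matroid~$N$, with the following properties:
\begin{enumerate}
\item $N^\Phi$ is representable over $K$.
\item In any representation of $N^\Phi$ over a field $L$, the port elements can
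be rescaled to be the port vectors of a solution of $\Phi$ in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
For each equation, enlarge the vector space by a new basis vector $g$, and add
the four vectors $A,B,C,D$ given by
\[
\begin{array}{c|cccc}
 & A & B & C & D\\ \hline
\gamma=\alpha+\beta & g & g-\beta t & g+e & g+e+\alpha t\\
\gamma=\alpha\beta & g-e & g-\beta^{-1}e & g+t & g+\alpha t
\end{array}
\]
The difference of any two of them is a non-zero multiple of a port vector, as
follows:
\[
\begin{array}{c|cccccc}
 & AB & CD & AC & BD & AD & BC\\ \hline
\gamma=\alpha+\beta & w_\infty & w_\infty & w_0 & w_\gamma & w_\alpha & w_\beta\\
\gamma=\alpha\beta & w_0 & w_\infty & w_1 & w_\gamma & w_\alpha & w_\beta
\end{array}
\]
Let $N^\Phi$ be the matroid of the enlarged family, so that (1) holds. To compute
the rank of a subset $Z$, choose one element of $Z$ in each quadruple that $Z$
meets, and subtract it from the other elements of $Z$ in that quadruple. This
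turns those other elements into multiples of port vectors, with labels given by
the second table. The rank of $Z$ is then the number of chosen elements plus the
rank in $N$ of the rest. Thus $N^\Phi$ depends only on $N$ and~$\Phi$.

Now take a representation of $N^\Phi$ over $L$. The port elements are pairwise
non-parallel vectors in a $2$-dimensional space $\Lambda$. Choose a basis $e,t$
of $\Lambda$ such that $w_0$, $w_\infty$, $w_1$ are multiples of $e$, $t$, $e+t$.
The slopes of the vectors $w_s$ then assign distinct values to the variables. The
four vectors of a quadruple lie outside $\Lambda$ and are parallel
modulo~$\Lambda$, so we can scale them to lie in one coset of $\Lambda$. They
become four distinct points of an affine plane, and the second table gives the
slopes of the lines joining them.

For a sum, $AB$ and $CD$ are distinct vertical lines. Hence the slopes of $AC$
and $BD$ have the same sum as those of $AD$ and $BC$, which says that
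$\gamma=\alpha+\beta$. For a product, take the horizontal line $AB$ and the
vertical line $CD$ as axes, and write $A=(a,0)$, $B=(b,0)$, $C=(0,c)$, $D=(0,d)$.
Here $a,b\neq0$, because $AC$ and $BC$ are not vertical. Then
$1\cdot\gamma=cd/(ab)=\alpha\beta$. This proves~(2).
\end{proof}

\section{Ladder matroids}\label{sec:ladders}

We now construct two kinds of configurations. Each imposes on the solution a list
of inequalities, which grows with the length of the ladder. The first kind uses a
coset in the multiplicative group.

\begin{defn}
Fix variables $x\notin\{0,1\}$ and $y,z\neq0$ of a system $\Phi$, not necessarily
distinct. A \emph{multiplicative solution} in $K$ is a solution together with an
element $\rho\in K$ such that
\[
\rho^2=z=xy,\qquad\mbox{and}\qquad\rho x^k\notin S\mbox{ for all }k\in\ZZ.
\]
\end{defn}

We will use the following standard facts about gain graphs~\cite{Zaslavsky}.
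Consider a family consisting of a basis, whose members we regard as vertices, and
of vectors $u-\gamma v$, with $u,v$ distinct vertices and $\gamma\neq0$, which we
regard as edges. Such an edge has gain $\gamma$ from $u$ to $v$, and gain
$\gamma^{-1}$ from $v$ to $u$. The edges of a cycle are dependent if and only if
the product of the gains around it is~$1$, in which case the cycle is called
\emph{balanced}. The matroid of the whole family is determined by the graph and
its set of balanced cycles.

\begin{prop}\label{prop:mult}
Suppose that $\Phi$ has a multiplicative solution in some field. For every
$n\geq2$, there is a matroid $M_n$ with the following properties:
\begin{enumerate}
\item $M_n$ is representable over every field in which $\Phi$ has a
multiplicative solution.
\item If $M_n$ is representable over $L$, then there are a solution of $\Phi$ in
$L$ and an element $\rho\in L$ such that $\rho^2=z$, and $\rho x^k\notin S$
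whenever $|k|\leq n/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a multiplicative solution in $K$, and a $K$-vector space with basis
$u_0,\ldots,u_n$, $v_0,\ldots,v_n$. Put $e=u_0$ and $t=-v_0$. Our configuration
consists of the basis vectors, with $u_0$ and $-v_0$ serving as $w_0$ and
$w_\infty$, and of the following edges:
\begin{align*}
&\mbox{rungs at level $0$:} && w_s=u_0-sv_0 && (s\in S\setminus\{0\}),\\
&\mbox{rungs at level $i$:} && u_i-v_i,\quad u_i-xv_i && (1\leq i\leq n),\\
&\mbox{rail edges:} && u_{i-1}-u_i,\quad v_{i-1}-v_i && (1\leq i\leq n),\\
&\mbox{closing rail edges:} && u_n-\rho v_0,\quad v_n-\rho^{-1}u_0.
\end{align*}
The graph is a M\"obius ladder with multiple rungs. Its $n+1$ levels
$\{u_i,v_i\}$ are arranged cyclically, with two rail edges in each gap between
consecutive levels. We say that a rung $u_i-sv_i$ has label $s$.

A cycle uses an even number of the edges leaving any level, so the number of
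edges it uses in a gap has the same parity for all gaps. This leaves three kinds
of cycles.
\begin{enumerate}
\item[(a)] The cycle uses both edges in every gap. Then it consists of all the
rail edges, and its gain is $\rho\rho^{-1}=1$.
\item[(b)] The cycle misses some gap. Then it consists of two rungs, with labels
$s$ and $s'$, and the rail edges between them. If it avoids the closing edges, it
is balanced exactly when $s=s'$. Otherwise, it is balanced exactly when
$ss'=\rho^2$. In this case one of the rungs is at a non-zero level, so the
condition is that the two labels are $1$ and $z$, or $x$ and~$y$.
\item[(c)] The cycle uses one edge in every gap. If it uses the closing edge from
$u_n$ to $v_0$, it either continues to $v_1$ or crosses one rung from $v_0$ to
$u_0$. All its other edges have gains which are powers of $x$. So its gain is
$\rho x^k/s$ for some $k\in\ZZ$ and some non-zero $s\in S$, where $s=1$ if no
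rung at level $0$ is used. If it uses the other closing edge, its gain is the
inverse of such an expression. In either case it is unbalanced.
\end{enumerate}
Distinct variables have distinct values, so the set of balanced cycles is the
same for all multiplicative solutions in all fields. Therefore the matroid $N_n$
of the configuration is also the same. By Lemma~\ref{lem:line}, $M_n=N_n^\Phi$
satisfies~(1).

For (2), take a representation of $M_n$ over $L$, and normalize the port by
Lemma~\ref{lem:line} to obtain a solution in $L$. The vertices are independent,
and each edge is a combination of its two ends with non-zero coefficients, so we
again have a gain graph, with the same balanced cycles. Rescale $u_i$ and $v_i$
for $i\geq1$ so that the rail edges other than the closing ones have gain~$1$.
The balanced cycles in (b) which join level $0$ to level $i$ without the closing
edges show that the rungs at level $i$ have gains $1$ and $x$. Let $\rho$ be the
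gain from $u_n$ to $v_0$. By (a), the gain from $v_n$ to $u_0$ is $\rho^{-1}$. The
cycle formed by the closing edges, $w_z$, and the rung with label $1$ at level
$n$ is balanced, so $\rho^2=z$.

Finally, let $|k|\leq n/2$ and $s\in S\setminus\{0\}$. Start at $u_0$, cross rungs
at the levels $1,\ldots,2|k|$ with the labels $x$ and $1$ alternately, continue
to $u_n$ and $v_0$, and return along $w_s$. If we begin with the label $x$ when
$k>0$ and with the label $1$ when $k<0$, this cycle has gain $\rho x^k/s$. It is
of kind (c), so $\rho x^k\neq s$. Since also $\rho x^k\neq0$, this proves~(2).
\end{proof}

The second kind of ladder uses cosets in the additive group. Its effect is to
forbid solutions which lie in a small prime field.

\begin{defn}
Fix distinct variables $y\neq0$ and $z$ of a system $\Phi$. An \emph{additive
solution} in $K$ is a solution together with an element $c\in K$ such that,
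writing $\lambda=z-y$, we have $(1-\lambda)c=y$ and
\begin{equation}\label{eq:add}
c+k\neq s,\qquad c+k\lambda\neq s,\qquad c+k\lambda\neq(1+\lambda)s
\end{equation}
for all $k\in\ZZ$ and $s\in S$. Two additive solutions, possibly in different
fields, are \emph{alike} if $\lambda=-1$ in both of them or in neither.
\end{defn}

\begin{prop}\label{prop:add}
Fix an additive solution of $\Phi$ in some field. For every $n\geq2$, there is a
matroid $M_n$ with the following properties:
\begin{enumerate}
\item If an additive solution in $K$ and the fixed one are alike, then $M_n$ is
representable over~$K$.
\item If $M_n$ is representable over a field $L$ of prime characteristic
$\ell\leq n$, then $\Phi$ has a solution in $L$ in which $y$ and $z$ do not both
lie in $\FF_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an additive solution in $K$, and a $K$-vector space with basis
$e,t,u_1,\ldots,u_n$, $v_1,\ldots,v_n$. Note that $\lambda\neq0$, and define four
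vectors in $\Lambda$ by
\[
u_0=0,\qquad v_0=e,\qquad u_{n+1}=e+ct,\qquad v_{n+1}=e+\lambda^{-1}(e+ct).
\]
Our configuration consists of the port vectors and the following:
\begin{align*}
&\mbox{rail edges:} && a_i=u_i-u_{i-1},\quad b_i=v_i-v_{i-1} && (1\leq i\leq n+1),\\
&\mbox{rungs:} && r_i=v_i-u_i,\quad r_i'=r_i+t && (1\leq i\leq n).
\end{align*}
We regard these as the oriented edges of a ladder $G$ on the $2n+4$ symbols
$u_i,v_i$, in which $r_i$ and $r_i'$ are parallel edges. The \emph{terminals}
$u_0,v_0,u_{n+1},v_{n+1}$ have degree $1$ in $G$. Let $\overline G$ be obtained
by identifying the four terminals. Modulo $\Lambda$, the edge vectors form the
usual representation of the graphic matroid of $\overline G$. So for each cycle
$Z$ of $\overline G$, the signed sum $\phi(Z)$ of its edge vectors lies in
$\Lambda$. We list these vectors up to sign.
\begin{enumerate}
\item[(a)] If $Z$ is a cycle of $G$, it has two rungs, and $\phi(Z)$ is $0$ or
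$t$, according to which rungs they are.
\item[(b)] If $Z$ is a path between the two terminals at one end of $G$, it has
one rung. For a path from $u_0$ to $v_0$, $\phi(Z)$ is $w_0$ or $w_1$. At the
other end, the equation $(1-\lambda)c=y$ shows that $\phi(Z)$ is
\[
v_{n+1}-u_{n+1}=\lambda^{-1}w_y\qquad\mbox{or}\qquad
v_{n+1}-u_{n+1}+t=\lambda^{-1}w_z.
\]
\item[(c)] If $Z$ is a path from one end of $G$ to the other, there is an integer
$k$, depending only on $Z$, such that $\phi(Z)$ is
\begin{align*}
& e+(c+k)t && \mbox{from $u_0$ to $u_{n+1}$,}\\
& \lambda^{-1}\big(e+(c+k\lambda)t\big) && \mbox{from $v_0$ to $v_{n+1}$,}\\
& (c+k)t && \mbox{from $v_0$ to $u_{n+1}$,}\\
& \lambda^{-1}\big((1+\lambda)e+(c+k\lambda)t\big) && \mbox{from $u_0$ to $v_{n+1}$.}
\end{align*}
By \eqref{eq:add}, all four are non-zero. The first two are parallel to no port
vector, and the third is parallel to $w_\infty$. The fourth is parallel to
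$w_\infty$ if $\lambda=-1$, and to no port vector otherwise.
\end{enumerate}

We claim that solutions which are alike give configurations with the same bases.
Let $B$ be a set of $2n+2$ elements, and let $F$ be the set of edges in $B$. For
$B$ to be a basis, $F$ must contain a spanning tree of $\overline G$, so assume
that it does. The cycle space of $F$ then has dimension $d=|F|-2n\leq2$, and any
$d$ distinct cycles in $F$ form a basis of it. The set $B$ is a basis if and only
if the images of these cycles under $\phi$, together with the $2-d$ port vectors
in~$B$, are two independent vectors of $\Lambda$. If at most one of the chosen
cycles is of kind (c), the list above decides this in the same way for solutions
which are alike.

Suppose then that $F$ contains two distinct paths of kind (c). If they have a
common vertex in $G$, their union contains a cycle of kind (a) when they have the
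same two terminals, and a path of kind (b) when they do not. So we can change our
choice of cycles and return to the previous case. If the paths are disjoint, each
uses just one vertex of each level $\{u_i,v_i\}$, so they are the two rails.
Their images $e+ct$ and $\lambda^{-1}(e+ct)$ are always dependent. This proves
the claim. Let $N_n$ be the matroid of the configuration for the fixed solution.
By Lemma~\ref{lem:line}, $M_n=N_n^\Phi$ satisfies~(1).

For (2), take a representation of $M_n$ over $L$, and normalize the port by
Lemma~\ref{lem:line} to obtain a solution in $L$. We show that the ladder has the
form given above. The vectors $e,t,a_1,\ldots,a_n,b_1,\ldots,b_n$ are
independent. Put $r_0=w_0$ and $r_0'=w_1$. For $i=1,\ldots,n$ in turn, the set
$\{r_{i-1},a_i,b_i,r_i\}$ is a circuit, so we can rescale its last three members
to make $r_i=r_{i-1}+b_i-a_i$. The vector $r_i'$ lies in the span of $r_i,t$ and
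in the span of $r_{i-1}',a_i,b_i$, so after rescaling, $r_i'=r_i+t$. Using the
circuit $\{r_n,a_{n+1},b_{n+1},w_y\}$, we rescale $a_{n+1}$ and $b_{n+1}$ so that
\[
r_n+b_{n+1}-a_{n+1}=\eta w_y
\]
for some $\eta\neq0$. Define $u_i=a_1+\cdots+a_i$ and $v_i=e+b_1+\cdots+b_i$.
Then $r_i=v_i-u_i$ for $i\leq n$, and $v_{n+1}-u_{n+1}=\eta w_y\in\Lambda$. In
$M_n$, the element $a_{n+1}$ is spanned by the port and $a_1,\ldots,a_n$, and
$b_{n+1}$ is spanned by the port and $b_1,\ldots,b_n$. These two spans intersect
in $\Lambda$, so both $u_{n+1}$ and $v_{n+1}$ lie in~$\Lambda$.

It follows that the edge vectors again give the usual representation of
$\overline G$ modulo $\Lambda$. In particular, the span of a cycle $Z$ meets
$\Lambda$ in the multiples of its signed sum $\phi(Z)$. We use three more
dependencies of $M_n$. First, $\{r_n',a_{n+1},b_{n+1}\}$ spans $w_z$, so
$\eta w_y+t$ is parallel to $w_z$. This gives $\eta^{-1}=z-y=\lambda$. Second,
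the path $b_1,r_1,a_2,\ldots,a_{n+1}$ spans~$t$, so $u_{n+1}-v_0=ct$ for some
$c\in L$. Third, the union of the two rails is dependent, so the vectors
\[
u_{n+1}-u_0=e+ct\qquad\mbox{and}\qquad v_{n+1}-v_0=\eta e+(c+\eta y)t
\]
are parallel. This gives $\eta c=c+\eta y$, that is, $(1-\lambda)c=y$.

For $|k|\leq n/2$, a path from $u_0$ to $u_{n+1}$ which crosses $2|k|$ rungs,
alternately primed and unprimed in a suitable order, has signed sum $e+(c+k)t$.
By (c), this path together with $w_0$ is independent in $M_n$, so $c+k\neq0$.
Since $\ell\leq n$, these integers $k$ cover all residues modulo $\ell$, and so
$c\notin\FF_\ell$. Finally, $y\neq0$ implies that $\lambda\neq1$ and
$c=y/(1+y-z)$. Hence $y$ and $z$ are not both in $\FF_\ell$.
\end{proof}

\begin{lem}\label{lem:width}
The matroids $M_n$ constructed in Propositions~\ref{prop:mult}
and~\ref{prop:add} have branch-width at most $5$, and $M_n$ is a minor of
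$M_{n+1}$.
\end{lem}

\begin{proof}
List first the quadruples of Lemma~\ref{lem:line}, one after another, and then
the port. For $i=1,\ldots,n$, list the two rail edges entering level $i$,
followed by the elements at level~$i$. End with the last two rail edges. The span
of an initial segment meets the span of its complement inside a space generated
by $\Lambda$ and at most two more basis vectors. So this intersection has
dimension at most $4$, and the branch-width is at most $5$. To obtain $M_n$ from
$M_{n+1}$, delete the elements at level $n+1$ and contract the two rail edges
entering that level.
\end{proof}

\section{Infinitely many characteristic sets}\label{sec:infinite}

In this section, we give a suitable system for each field in
Theorem~\ref{thm:infinite}. We use multiplicative solutions for prime fields and
additive solutions for the other fields. The simplest case is $q=7$.

\begin{prop}\label{prop:seven}
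There is a system whose matroids $M_n$ from Proposition~\ref{prop:mult} are
representable over $\FF_7$ and $\QQ$, and satisfy
\[
\bigcap_n\chi_L(M_n)=\{0\}\cup\{\ell\in\PP\setminus\{2\}:
\mbox{$2$ has odd order modulo $\ell$}\}.
\]
\end{prop}

\begin{proof}
Take the variables $0,1,x,y$, the equations $x=1+1$ and $1=xy$, and let $z$ be
the variable $1$. There is no solution in characteristic $2$, and any solution
has $S=\{0,1,2,1/2\}$. Suppose that $K$ has characteristic other than $2$, and
that $-1$ is not a power of $2$ in $K$. Then these four values are distinct, and
$\rho=-1$ gives a multiplicative solution. This applies to $\QQ$, and to
$\FF_\ell$ when $2$ has odd order modulo $\ell$, including $\ell=7$.

Conversely, if $M_n$ is representable over $L$, then
Proposition~\ref{prop:mult} gives $\rho\in L$ with $\rho^2=1$ and
$\rho2^k\neq1$ for $0\leq k\leq n/2$. Thus $\rho=-1$, and $2^k\neq-1$ for these
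$k$. If $2$ has even order in $L$, this fails for large $n$.
\end{proof}

The primes in Proposition~\ref{prop:seven} have Dirichlet density $7/24$, by a
theorem of Hasse~\cite{Hasse}. We only need to know that infinitely many primes
are missing. This follows from the next lemma, a special case of a theorem of
P\'olya~\cite{Polya} which has a short direct proof.

\begin{lem}\label{lem:polya}
Let $a,b\geq1$ and $m\geq2$ be integers. Then infinitely many primes divide at
least one of the integers $am^k-b$ with $k\geq0$.
\end{lem}

\begin{proof}
Suppose that these primes form a finite set $T$, and let $\nu_\ell$ be the
$\ell$-adic valuation. Choose $k_0$ so large that $D=am^{k_0}-b$ is positive and
$\nu_\ell(am^k-b)=\nu_\ell(b)$ for all $k\geq k_0$ and all primes $\ell\mid m$.
Choose $d\geq1$ with $m^d\equiv1\bmod\ell^{\nu_\ell(D)+1}$ for all $\ell\in T$
not dividing~$m$. Then $am^{k_0+d}-b$ has the same valuation as $D$ at every
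prime, but it is larger than $D$. This is a contradiction.
\end{proof}

For larger primes $p$, we force $x$ to be the integer $p-1$, which has order $2$
in $\FF_p$ and infinite order in $\RR$.

\begin{prop}\label{prop:prime}
Let $p\geq11$ be a prime. There is a system whose matroids $M_n$ from
Proposition~\ref{prop:mult} are representable over $\FF_p$ and $\RR$, such that
infinitely many primes lie outside $\bigcap_n\chi_L(M_n)$.
\end{prop}

\begin{proof}
Put $h=(p-1)/2$ and $x=2h$. The three pairs
\[
(y,z)=(1,2h),\qquad(1/h,2),\qquad(2,4h)
\]
satisfy $z=xy$, and have $z\equiv-1$, $2$, and $-2$ modulo $p$, respectively. At
least one of these residues is a square. Choose such a pair, and let $r$ be the
integer with $1\leq r\leq h$ and $r^2\equiv z\bmod p$. If $r$ were $1$, $2$, or
$h$, then $z$ would be congruent to $1$, $4$, or $1/4$, which forces $p\leq7$.
Thus $3\leq r\leq h-1$. Let
\[
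S=\big(\{0,1,\ldots,h\}\setminus\{r\}\big)\cup\{-h,x,y,z\}\subset\QQ.
\]
Our system has one variable for each element of $S$, and has all the equations of
the permitted forms which hold between these elements.

Apart from integers between $0$ and $h$, the set $S$ contains $-h\equiv h+1$ and
$x\equiv p-1$, and at most one other element, which is congruent to $p-2$. So the
elements of $S$ are distinct modulo $p$. None is congruent to $\pm r$, since
$h+2\leq p-r\leq p-3$. As $x\equiv-1$, reduction modulo $p$ gives a
multiplicative solution in $\FF_p$ with $\rho=r$. The set $S$ itself gives one in
$\RR$ with $\rho=\sqrt z$, because $s=\rho x^k$ would imply
$s^2=zx^{2k}\equiv r^2\bmod p$.

In any solution in any field, the variables corresponding to integers take those
integers as their values. Indeed, we reach $h$ from $1$ by repeatedly adding $1$,
except that we add $2$ to $r-1$, and we then obtain $-h$, $x$, and $z$ by negating
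and doubling. If $M_n$ is representable in characteristic $\ell$, then
Proposition~\ref{prop:mult} gives $\rho^2=z$ and $\rho x^k\neq\pm h$ for
$0\leq k\leq n/2$. So $\ell$ does not divide $zx^{2k}-h^2$ for these $k$, and we
conclude by Lemma~\ref{lem:polya}.
\end{proof}

\begin{prop}\label{prop:nonprime}
Let $q=p^r\geq9$, where $p$ is a prime and $r\geq2$. There is a system with an
additive solution whose matroids $M_n$ from Proposition~\ref{prop:add} are
representable over $\FF_q$ and $\RR$, such that infinitely many primes lie
outside $\bigcap_n\chi_L(M_n)$.
\end{prop}

\begin{proof}
Choose a polynomial
\[
f=T^r+c_1T^{r-1}+\cdots+c_{r-1}T-d\in\ZZ[T]
\]
which is irreducible modulo $p$, with $0\leq c_j<p$ and $0<d<p$. Put $f_0=1$ and
$f_j=Tf_{j-1}+c_j$, so that $f=Tf_{r-1}-d$. If $q\neq16$, let
\[
X=\{0,1,\ldots,p-1\}\cup\{T+1\}\cup\{Tf_{j-1},\,f_j:1\leq j\leq r-1\}
\subset\ZZ[T].
\]
If $q=16$, take $f=T^4+T^3-1$ and $X=\{0,1,T,T+1,T^2,T^3+T^2\}$. Our system has
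the elements of $X$ as variables. Its equations are all those of the permitted
forms which are identities in $\ZZ[T]$, together with $d=T\cdot f_{r-1}$. Each
element of $X$ is built from $0$, $1$, and $T$ by these identities, so every
solution is given by evaluation at a root of $f$.

Let $\theta\in\FF_q$ be a root of $f$. The elements of $X$ have degree less than
$r$ and are distinct modulo $p$, so evaluation at $\theta$ is a solution. We
choose $y$ and $z$ to make it an additive solution.

First, suppose that $p$ is odd. Take $y=T+1$ and $z=T$, so that $\lambda=-1$ and
$c=(\theta+1)/2$. The conditions~\eqref{eq:add} say that $c+\FF_p$ is disjoint
from $S$. The elements of $c+\FF_p$ are the values at $\theta$ of linear
polynomials with leading coefficient $1/2$, whereas every element of $X$ is
constant or monic. So the conditions hold.

Second, suppose that $p=2$, so that $r\geq4$. Take $y=1$ and $z=T+1$, so that
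$\lambda=\theta$ and $c=1/\mu$, where $\mu=\theta+1$. The
conditions~\eqref{eq:add} say that $S$ contains none of
\begin{equation}\label{eq:five}
\frac1\mu,\qquad\frac\theta\mu,\qquad\frac{\theta^2+\theta+1}\mu,\qquad
\frac1{\mu^2},\qquad\frac{\theta^2+\theta+1}{\mu^2}.
\end{equation}
If $r=4$, then $\theta^4=\theta^3+1$, and these five elements are
\[
\theta^3,\qquad\theta^3+1,\qquad\theta^3+\theta,\qquad
\theta^3+\theta^2+\theta+1,\qquad\theta^2+\theta,
\]
which are not in $S$. Let $r\geq5$. Each element of~\eqref{eq:five} has the form
$g(\theta)/\mu^i$, where $i\in\{1,2\}$, and $g\in\FF_2[T]$ has degree at most $2$
and satisfies $g(1)=1$. Suppose that it equals $s(\theta)$ for some $s\in X$. If
$\deg s\leq r-3$, then $\theta$ is a root of $(T+1)^is-g$. If $\deg s\geq r-2$,
then the equations $f_{r-1}(\theta)=\theta^{-1}$ and
$f_{r-2}(\theta)=\theta^{-2}+c_{r-1}\theta^{-1}$ show that
$s(\theta)=h(\theta)/\theta^2$ for some $h\in\FF_2[T]$ of degree at most $2$.
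Then $\theta$ is a root of $(T+1)^ih-T^2g$. In both cases, the polynomial has
degree less than $r$, and it is non-zero in $\FF_2[T]$ because its value at $1$
is~$1$. This is impossible, so the conditions hold.

Since $f(0)<0$, there is a real root $\vartheta$ of $f$. The polynomial $f$ is
irreducible over $\QQ$, so there is a homomorphism $\ZZ[\vartheta]\to\FF_q$
sending $\vartheta$ to $\theta$. Evaluate the variables at $\vartheta$. The image
of $1-\lambda$ is non-zero, so the homomorphism extends to $c=y/(1-\lambda)$. All
the required inequalities hold in $\RR$ because they hold in $\FF_q$. We obtain
an additive solution in $\RR$, and the two solutions are alike. Hence $M_n$ is
representable over both fields.

By the Chebotarev density theorem, there are infinitely many primes $\ell$ modulo
which $f$ is a product of linear factors. In such a characteristic, every
solution has all its values in $\FF_\ell$. By Proposition~\ref{prop:add},
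$\ell\notin\chi_L(M_n)$ for $n\geq\ell$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:infinite}}]
Take the matroids $M_n$ of Proposition~\ref{prop:seven}, \ref{prop:prime},
or~\ref{prop:nonprime}, according to the value of $q$. Infinitely many primes lie
outside $\bigcap_n\chi_L(M_n)$; when $q=7$, this follows by applying
Lemma~\ref{lem:polya} to nothing more than the pairwise coprime numbers
$2^{2^j}+1$, or directly from the fact that $2$ has even order modulo each of
their prime factors. Lemma~\ref{lem:width} gives the statements about
branch-width and minors. Each $\chi_L(M_n)$ contains $0$ and is therefore
cofinite. A finite intersection of cofinite sets is cofinite, so infinitely many
of these sets are distinct.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:classes}}]
Let $M_n$ be as in Theorem~\ref{thm:infinite}, and let $Q$ be the infinite set of
primes outside $\bigcap_n\chi_L(M_n)$. For any $n$, the cofinite set
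$\chi_L(M_n)$ contains some $\ell\in Q$. By the Nullstellensatz, $M_n$ is then
representable over a finite field $K$ of characteristic $\ell$. The class
$\mathcal M(q,K)$ contains $M_n$, but it contains only finitely many terms of the
sequence, because each term is a minor of the next. Since $n$ is arbitrary, this
proves~(1).

Suppose that $\Gamma$ is as in (2). The subring of $\CC$ generated by $\Gamma$ is
finitely generated, so it has a homomorphism to a field of characteristic $\ell$
for all but finitely many primes~$\ell$. The elements of $\Gamma$ are units, so
such a homomorphism preserves the matroid of any matrix whose non-zero
subdeterminants lie in $\Gamma$. Then $Q$ is finite, which is a contradiction.
\end{proof}

\section{Excluding all small characteristics}\label{sec:all}

In the previous section, the solution in $\FF_q$ was a reduction of the solution
in characteristic~$0$. To prove Theorem~\ref{thm:all}, we make the two solutions
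unrelated, by imposing equations of the form $p(z-a)=0$. We keep the intermediate
values distinct by means of free parameters, as in~\cite[Sec.~2]{CV}, and we use
repeated doubling so that the solution fits inside~$\FF_q$.

\begin{lem}\label{lem:separate}
Let $a_1,\ldots,a_m$ be distinct integers, none equal to $0$ or $1$. There is a
constant $C$ such that for every prime $p$, there is a system with
$N\leq C\log p$ variables, including $z_1,\ldots,z_m$, which has the following
properties:
\begin{enumerate}
\item In characteristic other than $p$, every solution has $z_j=a_j$ for all $j$.
\item There is a solution in $\QQ$ in which only the variables
$0,1,z_1,\ldots,z_m$ have values in $\ZZ[1/2]$.
\item Let $q$ be a power of $p$, let $b_1,\ldots,b_m\in\FF_q\setminus\{0,1\}$ be
distinct, and let $B\subset\FF_q$ be disjoint from $\{0,1,b_1,\ldots,b_m\}$. If
$q>N^2+N|B|$, then there is a solution in $\FF_q$ with $z_j=b_j$ for all $j$ and
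$S\cap B=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z_0=1$. For $0\leq j\leq m$, introduce a parameter $g_j$, and variables
$2^ig_j$ and $2^i(g_j+z_j)$ for all $i\geq0$ with $2^i<p$. They are defined by
one addition and by doubling. The prime $p$ is a sum of $O(\log p)$ powers of $2$
which are less than $p$: we use the binary expansion if $p$ is odd, and $1+1$ if
$p=2$. Hence, for $1\leq j\leq m$, we can write
\[
pz_j-a_jpz_0=\epsilon_1d_1+\cdots+\epsilon_kd_k,
\]
where $2\leq k=O(\log p)$, each $\epsilon_i$ is $\pm1$, and the $d_i$ are among
the variables just introduced, with repetitions allowed.

For each such expression, introduce new parameters $h_0,\ldots,h_k$, which are
also variables. Put $\beta_0=h_0$ and $\gamma_k=h_k$, and define further
variables by
\[
\alpha_i=\beta_{i-1}+\epsilon_id_i,\quad\beta_i=\alpha_i+h_i\quad(1\leq i\leq k),
\qquad\gamma_i=h_i+\gamma_{i+1}\quad(1\leq i<k).
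\]
When $\epsilon_i=-1$, the first equation is written as
$\beta_{i-1}=\alpha_i+d_i$. Finally, impose $\beta_k=h_0+\gamma_1$. Given the
other equations, this one is equivalent to $\sum_i\epsilon_id_i=0$, that is, to
$p(z_j-a_j)=0$. This proves (1) and the bound on $N$.

Now set $z_j=a_j$ in $\QQ$, or $z_j=b_j$ in $\FF_q$. Then all the equations hold
for every choice of the parameters. Call a variable \emph{auxiliary} if it is not
one of $0,1,z_1,\ldots,z_m$. We claim that the auxiliary variables are distinct,
non-constant, affine functions of the parameters. For those of the form $2^ig_j$
and $2^i(g_j+z_j)$, this holds because the numbers $2^i<p$ are distinct and
non-zero in both fields, and $z_j\neq0$. Each of the others involves the
parameters $h_i$ of one expression, through their sum over a non-empty interval
of indices. These intervals are distinct, except that $\beta_{i-1}$ and
$\alpha_i$ have the same one, and these two variables differ by the non-zero
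function $\pm d_i$. This proves the claim.

Over $\FF_q$, the choices of parameters for which two variables agree, or a
variable lies in~$B$, are therefore contained in at most $N^2+N|B|$ affine
hyperplanes. Fewer than $q$ hyperplanes cannot cover an affine space over
$\FF_q$, which proves (3).

Over $\QQ$, the affine functions have integer coefficients. Consider their linear
parts, together with all non-zero differences of their linear parts. Choose an
integer vector at which none of these forms vanishes, and an odd prime $\ell$
which divides none of the resulting values. Take this vector divided by $\ell$ as
the vector of parameters. Then the auxiliary variables have distinct values, each
with denominator $\ell$, which proves (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
We will apply Lemma~\ref{lem:separate} to one of two fixed lists of integers,
with $|B|\leq5$. Since $N\leq C\log q$, the inequality in part (3) of the lemma
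holds for all $q$ beyond an absolute constant. The bound on branch-width will
follow from Lemma~\ref{lem:width}.

First, suppose that $q$ is odd. Use the integers
\[
4,\quad9,\quad36,\quad12,\quad-12,\quad-6,
\]
and let $x,y,z$ be the variables for the first three. The rational solution from
Lemma~\ref{lem:separate} is multiplicative with $\rho=6$, because $6\cdot4^k$
lies in $\ZZ[1/2]$ and is not $0$, $1$, or one of the six integers. In $\FF_q$,
choose $\rho\neq0$ with $\rho^4\neq1$, and let $B=\{\pm\rho\}$. Give $x,y,z$ the
values $-1,-\rho^2,\rho^2$, and give the other three variables any distinct
values outside $\{0,\pm1,\pm\rho,\pm\rho^2\}$. The resulting solution is
multiplicative. So the matroid $M_n$ of Proposition~\ref{prop:mult} is
representable over $\FF_q$ and $\QQ$.

Suppose that $M_n$ is representable in a prime characteristic $\ell\neq p$ with
$\ell\leq n$, and take the solution and the element $\rho$ given by
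Proposition~\ref{prop:mult}. The six variables have the six integers as values,
and $\ell\neq2$ because $x\neq0$. From $\rho^2=36$ and $\rho\notin S$, we get
$\rho=6$. Since $S$ contains $12$, $-12$, and $-6$, we have
\[
4^k\notin\{2,-2,-1\}\qquad\mbox{in $\FF_\ell$, for }0\leq k\leq n/2.
\]
Let $d$ be the order of $2$ modulo $\ell$. If $d$ is odd, then $4^{(d+1)/2}=2$.
If $d\equiv2\bmod4$, then $4^{(d+2)/4}=-2$. If $4\mid d$, then $4^{d/4}=-1$. In
each case the exponent is at most $\ell/2$, and we have a contradiction.

Second, suppose that $q=2^r$, where we may assume that $r\geq5$. Use the integers
$3$ and~$6$, and let $y$ and $z$ be their variables. In the rational solution,
$\lambda=3$ and $c=-3/2$. Any $s$ violating~\eqref{eq:add} would be a non-integer
in $\ZZ[1/2]$, so this solution is additive. In $\FF_q$, let $\theta$ have degree
$r$ over $\FF_2$, and give $y$ and $z$ the values $\theta^3+\theta^2$ and
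$\theta^3+\theta^2+\theta$. Then $\lambda=\theta$ and $c=\theta^2$, and the
conditions~\eqref{eq:add} say that $S$ avoids
\[
B=\left\{\theta^2,\ \theta^2+1,\ \theta^2+\theta,\ \frac{\theta^2}{\theta+1},\
\theta\right\}.
\]
This set is disjoint from $\{0,1,y,z\}$, because $\theta$ is not a root of a
non-zero polynomial over $\FF_2$ of degree at most $4$. So
Lemma~\ref{lem:separate} gives an additive solution in $\FF_q$. Neither solution
has $\lambda=-1$, and therefore the matroid $M_n$ of Proposition~\ref{prop:add}
is representable over $\FF_q$ and $\QQ$. In an odd characteristic $\ell$, every
solution has $y=3$ and $z=6$, both of which lie in $\FF_\ell$. By
Proposition~\ref{prop:add}, $\chi_L(M_n)$ contains no odd prime $\ell\leq n$.
\end{proof}

\end{document}
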